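\documentclass{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Wc}{\mathcal{W}}
\newcommand{\Gb}{\mathbb{G}}
\newcommand{\Kb}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\Ab}{\mathsf{Ab}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\Ext}{\mathsf{Ext}}
\newcommand{\CExt}{\mathsf{CExt}}
\newcommand{\Centr}{\mathsf{Centr}}
\newcommand{\Coc}{\mathsf{Coc}}
\newcommand{\Tors}{\mathsf{Tors}}
\newcommand{\ab}{\mathrm{Ab}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\el}{\mathrm{el}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ext}{Ext}
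\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Eq}{Eq}
\DeclareMathOperator{\Tot}{Tot}

\begin{document}

\title{On the higher cohomology groups\\ in semi-abelian categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We prove that in every semi-abelian category the cohomology group $H^{n+1}(Y,A)$ classifies the $n$-fold central extensions of $Y$ by $A$. For general $n$ this was known under a commutator condition, which fails for loops. We use neither that condition nor projective objects, and we allow coefficients in any Beck module. We also determine the homotopy type of the category of these extensions: its $i$-th homotopy group is $H^{n+1-i}(Y,A)$ for $0\leq i\leq n$, and is zero for $i>n$.
\end{abstract}

\section*{Introduction}

Semi-abelian categories \cite{JMT} include those of groups, rings, Lie algebras, crossed modules and loops. A basic question about their cohomology is what its elements represent. In degree two, Gran and Van der Linden \cite{GVdL} showed that, when the category is monadic over $\Set$, the Barr--Beck group $H^{2}(Y,A)$ classifies the central extensions of $Y$ by the abelian object $A$. For non-trivial coefficients one has the torsors of Beck \cite{Beck} and of Bourn and Janelidze \cite{BJ}. The natural candidates in higher degrees are the $n$-fold central extensions provided by categorical Galois theory \cite{Janelidze, EGVdL}.

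The strongest result in this direction that we know of is due to Rodelo and Van der Linden. After treating $n=2$ in \cite{RVdL1}, they proved in \cite{RVdL2} that the group $\Centr^{n}(Y,A)$ of connected components of the category of $n$-fold central extensions of $Y$ by $A$ is the cohomology group $H^{n+1}(Y,A)$ of Duskin and Glenn \cite{Duskin, Glenn}. Their theorem assumes the \emph{commutator condition} (CC), which says that higher centrality is detected by binary Huq commutators. This condition follows from the \emph{Smith is Huq} condition, but it fails in the variety of loops \cite{RVdL3}. Their theorem is also confined to trivial coefficients, the case of general modules being left open in \cite{RVdL2}.

Here we lift both restrictions, and we compute all homotopy groups of the category of extensions, not only its set of components. For an arbitrary semi-abelian category, an object $Y$ and an integer $n\geq 1$ we obtain:
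\begin{itemize}
\item an isomorphism $\Centr^{n}(Y,A)\cong H^{n+1}(Y,A)$ for each abelian object $A$, with no commutator condition (Corollary~\ref{Cor-Trivial} and Theorem~\ref{Thm-Torsors});
\item the same classification for coefficients in any $Y$-module $M$, by a category $\CExt^{n}(Y,M)$ of $n$-fold extensions which are central relative to $Y$ (Proposition~\ref{Prop-Relative} and Theorem~\ref{Thm-Main});
\item a weak homotopy equivalence (Theorem~\ref{Thm-Main})
\[
|\CExt^{n}(Y,M)|\simeq \prod_{i=0}^{n}K\bigl(H^{n+1-i}(Y,M),\,i\bigr).
\]
\end{itemize}
The theorem of \cite{GVdL} is the statement about $\pi_{0}$ for $n=1$, trivial coefficients and a monadic category. The third item is a non-abelian, cubical counterpart of Retakh's theorem \cite{Retakh} on Yoneda extensions in an abelian category.

Our method is to attach a cohomology class to a cube directly, without first replacing the cube by a simplicial object. It draws on several earlier ideas. The description of centrality by ``diamonds'' is due to Rodelo and Van der Linden \cite[Theorem 3.10]{RVdL2}, and Proposition~\ref{Prop-Normalised} is a variant of it. Multiple \v{C}ech nerves are used for homology in \cite{DIP, AVdL}, and cocycles on them occur in the multigerbes of Kottke and Melrose \cite{KM}. The replacement of a category of torsors by a category of cocycles follows Jardine \cite{Jardine}, and the definition of cohomology by sheaves is Quillen's \cite{Quillen}.

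Section~\ref{Sec-Extensions} contains the preliminaries on higher extensions. In Section~\ref{Sec-Centrality} we express centrality by the existence of a single morphism, in a form which makes sense for every module. Section~\ref{Sec-Cohomology} introduces the cohomology groups. In Section~\ref{Sec-Cocycles} we show that central extensions form a category homotopy equivalent to a category of cocycles, and Section~\ref{Sec-Presheaves} computes the homotopy groups of categories of that kind. The main theorem and its consequences are in Section~\ref{Sec-Main}. The last section makes the comparison with the torsors of Duskin and Glenn.

\section{Semi-abelian categories and higher extensions}\label{Sec-Extensions}

Throughout, $\Ac$ is a semi-abelian category: it is pointed, Barr exact and protomodular, and has binary coproducts. By enlarging the universe we may suppose that it is small. From \cite{BB} we use the Short Five Lemma, the $3\times 3$ Lemma and the following two properties.
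\begin{itemize}
\item[(P)] The kernel and any section of a split epimorphism are jointly epimorphic.
\item[(M)] In a pullback of two split epimorphisms, the two induced sections are jointly epimorphic.
\end{itemize}
The abelian objects form an abelian category $\Ab(\Ac)$, which is reflective in $\Ac$ and closed under subobjects and regular quotients. The unit $\eta\colon U\to \ab(U)$ is a regular epimorphism with kernel $[U,U]$. We write $\Eq(f)$ for the kernel pair of $f$ and $\pi_{1},\pi_{2}$ for its projections.

A \emph{$Y$-module} is an abelian group object $M\to Y$ in the exact category $\Ac/Y$. Its kernel is denoted $M_{0}$. An abelian object $A$ gives the \emph{trivial} module $Y\times A\to Y$, also written $A$.

For an object $U$ with commuting idempotent endomorphisms $e_{1},\dots,e_{n}$, put $U^{\natural}=\bigcap_{i}\Ker e_{i}$.

\begin{lemma}\label{Lem-Idempotents}
\begin{enumerate}
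\item The inclusion $U^{\natural}\to U$ and $e_{1},\dots,e_{n}$ are jointly epimorphic.
\item A regular epimorphism $h\colon U\to V$ which commutes with given idempotents on $U$ and $V$ restricts to a regular epimorphism $U^{\natural}\to V^{\natural}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $e_{2},\dots,e_{n}$ restrict to $\Ker e_{1}$, induction reduces both claims to a single idempotent $e$. Then $U\to eU$ is a split epimorphism with kernel $U^{\natural}$, and the first claim is (P). For the second, let $N=\Ker h$. The sequence $eN\to eU\to eV$ is a retract of $N\to U\to V$, so it is short exact. By the $3\times 3$ Lemma, so is $N^{\natural}\to U^{\natural}\to V^{\natural}$.
\end{proof}

Let $\n=\{1,\dots,n\}$. An \emph{$n$-cube} $F$ consists of objects $F_{I}$ for $I\subseteq\n$ and compatible arrows $F_{I}\to F_{J}$ for $J\subseteq I$. Put $L_{I}F=\lim_{J\subsetneq I}F_{J}$. The following definition of extension is equivalent to the inductive one of \cite{EGVdL}; see \cite{EGoeVdL}.

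\begin{definition}
An $n$-cube $F$ is an \emph{$n$-fold extension} of $F_{\emptyset}$ if $F_{I}\to L_{I}F$ is a regular epimorphism for all $I\neq\emptyset$. A morphism of cubes $F\to G$ is a \emph{cover} if the comparison $F_{I}\to G_{I}\times_{L_{I}G}L_{I}F$ is a regular epimorphism for all $I$.
\end{definition}

We denote by $\Ext^{n}(Y)$ the category of $n$-fold extensions of $Y$, with the morphisms that are the identity on $Y$.

\begin{lemma}\label{Lem-Covers}
\begin{enumerate}
\item Covers are stable under composition and pullback, and a cube which covers an extension is an extension.
\item Regard an $n$-cube $F$, in any direction $j$, as an arrow $f\colon F^{1}\to F^{0}$ of $(n-1)$-cubes. Then $F$ is an extension if and only if $F^{0}$ is an extension and $f$ is a cover.
\item $\Ext^{n}(Y)$ has finite products.
\item Let $\emptyset\neq I\subseteq \n$. For each $Y$-module $M$, the presheaf $F\mapsto\Hom_{Y}(F_{I},M)$ on $\Ext^{n}(Y)$ is representable. For each regular epimorphism $V\to F_{I}$, there is a cover $F'\to F$ in $\Ext^{n}(Y)$ such that $F'_{I}\to F_{I}$ factors through $V$.
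\end{enumerate}
\end{lemma}
\begin{proof}
1. The comparison maps of a pullback of $g$ are pullbacks of those of $g$. The comparison maps of a composite $hg$ are those of $g$ followed by pullbacks of those of $h$. For a cover $F\to G$, the arrow $F_{I}\to L_{I}F$ is the comparison map followed by a pullback of $G_{I}\to L_{I}G$.

2. For $j\notin I$ we have $L_{I}F=L_{I}F^{0}$ and $L_{I\cup\{j\}}F=F^{0}_{I}\times_{L_{I}F^{0}}L_{I}F^{1}$.

3. The constant cube on $Y$ is terminal, and every object covers it. Apply~1.

4. For $U$ in $\Ac/Y$, let $U^{\langle I\rangle}$ be the cube with $U$ at the vertices $J\supseteq I$ and $Y$ at the others. Morphisms $F\to U^{\langle I\rangle}$ over $Y$ correspond to arrows $F_{I}\to U$ over $Y$. A regular epimorphism $V\to U$ induces a cover $V^{\langle I\rangle}\to U^{\langle I\rangle}$, because the comparison map is $V\to U$ at $I$ and is invertible elsewhere. In particular $M^{\langle I\rangle}$ lies in $\Ext^{n}(Y)$, and it represents the given presheaf. For the last claim, pull back $V^{\langle I\rangle}\to (F_{I})^{\langle I\rangle}$ along $F\to (F_{I})^{\langle I\rangle}$.
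\end{proof}

Given an $n$-fold extension $F$, we write $X=F_{\n}$, $f_{i}\colon X\to F_{\n\setminus\{i\}}$ and $l\colon X\to L=L_{\n}F$. The \emph{direction} of $F$ is $K_{F}=\bigcap_{i}\Ker f_{i}$. For $n\geq 1$ the projections $L\to F_{\n\setminus\{i\}}$ are jointly monic, so that $\Ker l=K_{F}$ and $\Eq(l)=\bigcap_{i}\Eq(f_{i})$. Parts 1 and 2 of the lemma show, by induction, that $X\to F_{\emptyset}$ is a regular epimorphism.

\section{Centrality}\label{Sec-Centrality}

We first recall the Galois-theoretic notion of centrality, relative to $\Ab(\Ac)$, in the form given in \cite[Section 4]{EGVdL}. To each $n$-fold extension $F$ one assigns a subobject $[F]$ of $X$. For $n=0$ it is $[X,X]$. For $n\geq 1$, regard $F$ in direction $n$ as an arrow $f\colon F^{1}\to F^{0}$. Its kernel pair is an $(n-1)$-fold extension, and
\begin{equation}\label{Eq-Recursion}
[F]=\pi_{2}\bigl([\Eq(f)]\cap\Ker\pi_{1}\bigr).
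\end{equation}
The extension $F$ is \emph{central} precisely when $[F]=0$.

The object of \emph{diamonds} $\square F$ is the subobject of $X^{2^{n}}$ formed by the families $(x_{\varepsilon})_{\varepsilon\in\{0,1\}^{n}}$ such that $f_{i}x_{\varepsilon}=f_{i}x_{\varepsilon'}$ whenever $\varepsilon$ and $\varepsilon'$ differ only in position $i$. It is an object over $F_{\emptyset}$. It carries commuting idempotents $e_{1},\dots,e_{n}$, where $e_{i}$ replaces each entry $x_{\varepsilon}$ by the entry whose index is $\varepsilon$ with its $i$-th coordinate set to $0$. Let $\delta\colon K_{F}\to\square F$ send $k$ to the diamond with $k$ at $(1,\dots,1)$ and $0$ elsewhere. Then $\delta$ identifies $K_{F}$ with $(\square F)^{\natural}$.

\begin{proposition}\label{Prop-Bracket}
For every $n$-fold extension $F$ one has $[F]=\delta^{-1}[\square F,\square F]$.
\end{proposition}
\begin{proof}
For $n=0$ the arrow $\delta$ is the identity of $X$. For $n\geq 1$ we have $\square \Eq(f)=\square F$. The intersection of the direction of $\Eq(f)$ with $\Ker\pi_{1}$ consists of the pairs $(0,k)$ with $k$ in $K_{F}$, and the diamond which $\Eq(f)$ associates with $(0,k)$ is $\delta(k)$. The claim for $F$ thus follows from (\ref{Eq-Recursion}) and the claim for $\Eq(f)$.
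\end{proof}

From now on $n\geq 1$, $F$ is in $\Ext^{n}(Y)$ and $M$ is a $Y$-module. An arrow $c\colon\square F\to M$ over $Y$ is \emph{normalised} if each $ce_{i}$ is the zero element of the group $\Hom_{Y}(\square F,M)$. The composite $c\delta$ factors through an arrow $c_{0}\colon K_{F}\to M_{0}$. By Lemma~\ref{Lem-Idempotents}.1, \emph{a normalised arrow $c$ is determined by $c_{0}$}.

\begin{proposition}\label{Prop-Normalised}
Let $A$ be an abelian object, regarded as a trivial module. An arrow $K_{F}\to A$ is of the form $c_{0}$ for a normalised $c$ if and only if it vanishes on $[F]$.
\end{proposition}
\begin{proof}
Normalised arrows correspond to arrows $\ab(\square F)\to A$ which vanish on the images of the idempotents $\ab(e_{i})$. In the abelian category $\Ab(\Ac)$, the projector $\prod_{i}(1-\ab(e_{i}))$ splits $\ab(\square F)$ into the sum of these images and the complement $\ab(\square F)^{\natural}$. So normalised arrows correspond, by restriction, to arbitrary arrows $\ab(\square F)^{\natural}\to A$. Now $\eta\delta\colon K_{F}\to\ab(\square F)^{\natural}$ is a regular epimorphism by Lemma~\ref{Lem-Idempotents}.2, and its kernel is $[F]$ by Proposition~\ref{Prop-Bracket}.
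\end{proof}

\begin{definition}\label{Def-CExt}
An \emph{$n$-fold extension of $Y$ by $M$} is an object $F$ of $\Ext^{n}(Y)$ together with an isomorphism $K_{F}\to M_{0}$ which is of the form $c_{0}$ for a normalised arrow $c\colon\square F\to M$. With the morphisms of $\Ext^{n}(Y)$ that commute with these isomorphisms, they form a category $\CExt^{n}(Y,M)$. Its set of connected components is denoted $\Centr^{n}(Y,M)$.
\end{definition}

Proposition~\ref{Prop-Normalised} immediately gives

\begin{corollary}\label{Cor-Central}
For a trivial module $A$, the objects of $\CExt^{n}(Y,A)$ are the $n$-fold central extensions $F$ of $Y$ equipped with an isomorphism $K_{F}\cong A$. Hence $\Centr^{n}(Y,A)$ is the set considered in \cite{RVdL2}.\qed
\end{corollary}

For general modules, too, Definition~\ref{Def-CExt} expresses a centrality property of $F$. The objects of $\Ac/Y$ which admit an internal Mal'tsev operation form a reflective subcategory. The unit $\eta^{Y}$ at $u\colon U\to Y$ is the quotient by the Smith commutator $[\Eq(u),\Eq(u)]$; see \cite{Pedicchio, BB}. Write $[U,U]_{Y}$ for its kernel, and define $[F]_{Y}$ by the recursion (\ref{Eq-Recursion}), starting from $[U,U]_{Y}$ in place of $[U,U]$. The next result is not needed later.

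\begin{proposition}\label{Prop-Relative}
An $n$-fold extension $F$ of $Y$ underlies an extension of $Y$ by some module if and only if $[F]_{Y}=0$.
\end{proposition}
\begin{proof}
The proof of Proposition~\ref{Prop-Bracket} shows that $[F]_{Y}=\Ker(\eta^{Y}\delta)$. Any $c\colon\square F\to M$ over $Y$ factors through $\eta^{Y}\colon\square F\to B$. So if $c_{0}$ is invertible then $[F]_{Y}=0$.

Conversely, $B\to Y$ is a regular epimorphism with a Mal'tsev operation. By \cite{Bourn} it is a torsor under a $Y$-module $dB$, functorially in $B$. The $e_{i}$ therefore act compatibly on $B$ and $dB$. Let $M$ be the submodule of $dB$ annihilated by all $e_{i}$, and put
\[
c(x)=(1-e_{2})\cdots(1-e_{n})\bigl(\eta^{Y}x-e_{1}\eta^{Y}x\bigr)=\sum_{I\subseteq\n}(-1)^{|I|}\Bigl(\prod_{i\in I}e_{i}\Bigr)\eta^{Y}x .
\]
This is a normalised arrow $\square F\to M$. The map $b\mapsto b-0$ identifies the kernels of $B\to Y$ and $dB\to Y$, hence identifies $B^{\natural}$ with $M_{0}$. It turns $c_{0}$ into $\eta^{Y}\delta\colon K_{F}\to B^{\natural}$. By Lemma~\ref{Lem-Idempotents}.2 this is a regular epimorphism, so it is invertible when $[F]_{Y}=0$.
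\end{proof}

\section{Cohomology}\label{Sec-Cohomology}

To avoid assuming projectives, we use the cohomology of \cite[II.5]{Quillen}. Give $\Ac/Y$ the topology generated by the regular epimorphisms. Representable presheaves are then sheaves, and the Yoneda embedding preserves finite limits and regular epimorphisms. We regard objects of $\Ac/Y$ as sheaves and compute with their local sections. A $Y$-module is an abelian sheaf. The free abelian sheaf on $U$ is $\Z[U]$, with generators $[u]$, so that $\Hom(\Z[U],M)=\Hom_{Y}(U,M)$.

\begin{definition}
For $q\geq 0$, put $H^{q+1}(Y,M)=\ext^{q}(\Z[Y],M)$, computed in the category of abelian sheaves on $\Ac/Y$.
\end{definition}

The shift of degree is that of \cite{GVdL, RVdL2}; thus $H^{1}(Y,A)=\Hom(Y,A)$ for a trivial module. We shall need two standard facts \cite[Expos\'e V]{SGA4}.
\begin{itemize}
\item[(C1)] For $q\geq 1$, each element of $\ext^{q}(\Z[U],M)$ restricts to zero along some regular epimorphism $V\to U$.
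\item[(C2)] For a regular epimorphism $V\to U$, the \v{C}ech complex
\[
\cdots\to\Z[V\times_{U}V]\to\Z[V]\to\Z[U]\to 0
\]
is exact. More generally, so is the augmented chain complex of any hypercover.
\end{itemize}

The following comparison goes back to \cite[II.5]{Quillen}.

\begin{proposition}\label{Prop-Barr-Beck}
Let $\Ac$ be monadic over $\Set$, with induced comonad $\Gb$. Then $H^{q+1}(Y,M)\cong H^{q}\Hom_{Y}(\Gb Y,M)$, the cotriple cohomology of \cite{BarrBeck}. For a trivial module $A$ this is the group $H^{q}\Hom(\ab(\Gb Y),A)$ used in \cite{GVdL}.
\end{proposition}
\begin{proof}
Let $P\to Y$ be an arrow with free domain. Every regular epimorphism onto $P$ splits, so sheafification does not change sections over $P$. Hence evaluation at $P$ is exact and $\Z[P]$ is projective. As every object is a regular quotient of a free one, these evaluations jointly detect exactness. The underlying augmented simplicial set of $\Gb Y\to Y$ is split, so $\Hom_{Y}(P,\Gb Y)$ is contractible. It follows that $\Z[\Gb Y]$ is a projective resolution of $\Z[Y]$.
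\end{proof}

\section{Cocycles and central extensions}\label{Sec-Cocycles}

Let $F$ be in $\Ext^{n}(Y)$. The total complex of the cube $\Z[F]$ has the terms
\[
C_{p}(F)=\bigoplus_{|I|=p+1}\Z[F_{I}],\qquad -1\leq p\leq n-1.
\]
Let $D(F)=\bigcap_{i}\Ker\Z[f_{i}]\subseteq\Z[X]$ be the kernel of its first differential. Alternating sums define an arrow
\[
\partial\colon\Z[\square F]\to D(F),\qquad \partial[x]=\sum_{\varepsilon}(-1)^{n-(\varepsilon_{1}+\dots+\varepsilon_{n})}[x_{\varepsilon}].
\]

\begin{proposition}\label{Prop-Complex}
The sequence
\begin{equation}\label{Eq-Resolution}
0\to D(F)\to C_{n-1}(F)\to\cdots\to C_{0}(F)\to\Z[Y]\to 0
\end{equation}
is exact. For every $Y$-module $M$, the assignment $\varphi\mapsto\varphi\partial$ is a bijection from $\Hom(D(F),M)$ to the set of normalised arrows $\square F\to M$.
\end{proposition}
\begin{proof}
Let $k\in\{-1,0,1,\dots\}^{n}$. Define $N_{k}$ by regarding $F$, in each direction $i$ in turn, as an arrow $F^{1}\to F^{0}$, and replacing that arrow by the $(k_{i}+1)$-fold fibre power of $F^{1}$ over $F^{0}$. For $k_{i}=-1$ this means $F^{0}$. Since limits commute, the order of the directions is immaterial. We obtain an augmented $n$-fold simplicial object over $Y$, with $N_{(1,\dots,1)}=\square F$. By Lemma~\ref{Lem-Covers}, each step turns an extension into an extension of one dimension less. Treating direction $i$ last, we see that every line of $N$ in direction $i$ is the augmented \v{C}ech nerve of a regular epimorphism. By (C2), all lines of the $n$-fold complex $\Z[N]$ are exact.

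For $0\leq j\leq n$, let $V^{j}$ be the part of $\Z[N]$ where $k_{i}\geq 1$ for $i\leq j$ and $k_{i}\leq 0$ for $i>j$. For $j\geq 1$, dropping the condition on $k_{j}$ gives an $n$-fold complex with subcomplex $V^{j-1}$ and quotient $V^{j}$. It is bounded below and its lines in direction $j$ are exact, so its total complex is acyclic. Hence the differential in direction $j$ induces, up to sign, isomorphisms $H_{m+1}\Tot V^{j}\cong H_{m}\Tot V^{j-1}$. Composing them gives
\[
H_{m+n}\Tot V^{n}\cong H_{m}\Tot V^{0}.
\]
Now $\Tot V^{n}$ vanishes in degrees below $n$, while $\Tot V^{0}$ is the total complex of $\Z[F]$, placed in degrees $-n,\dots,0$. Taking $m<0$ proves that (\ref{Eq-Resolution}) is exact. Taking $m=0$ shows that $\partial$ induces an isomorphism from $H_{n}\Tot V^{n}$, which is a quotient of $\Z[\square F]$, to $D(F)$.

To describe this quotient, write a diamond as the pair $(u,v)$ of its two faces in direction $i$. Arrows $H_{n}\Tot V^{n}\to M$ are then the arrows $c\colon\square F\to M$ over $Y$ which satisfy
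\begin{equation}\label{Eq-Additive}
c(u,w)=c(u,v)+c(v,w)
\end{equation}
in each direction. This identity implies $c(u,u)=0$, which says that $c$ is normalised. Conversely, if $c$ is normalised, then (\ref{Eq-Additive}) holds on the triples $(u,v,v)$ and $(v,v,w)$. By (M) it holds on all triples.
\end{proof}

\begin{definition}
A \emph{cocycle} is a pair $(F,\varphi)$ with $F$ in $\Ext^{n}(Y)$ and $\varphi\colon D(F)\to M$. A morphism $(F,\varphi)\to(G,\gamma)$ is a morphism $g\colon F\to G$ with $\gamma D(g)=\varphi$. This defines the category $\Coc^{n}(Y,M)$.
\end{definition}

If $l(x)=l(x')$ then $[x']-[x]$ lies in $D(F)$. So a cocycle determines an arrow
\[
\psi\colon\Eq(l)\to M,\qquad \psi(x,x')=\varphi([x']-[x]),
\]
which satisfies $\psi(x,x'')=\psi(x,x')+\psi(x',x'')$. We call the cocycle \emph{principal} when $(\pi_{1},\psi)\colon\Eq(l)\to X\times_{Y}M$ is an isomorphism.

\begin{proposition}\label{Prop-Principal}
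The category $\CExt^{n}(Y,M)$ is isomorphic to the full subcategory of $\Coc^{n}(Y,M)$ determined by the principal cocycles.
\end{proposition}
\begin{proof}
Let $c=\varphi\partial$. The signs in $\partial$ add up to zero, so $\partial[\delta k]=[k]-[0]$ and $c_{0}(k)=\psi(0,k)$. Thus $(\pi_{1},\psi)$ is a morphism of split epimorphisms over $X$ which induces $c_{0}$ on kernels. By the Short Five Lemma, $\varphi$ is principal if and only if $c_{0}$ is invertible. Together with Proposition~\ref{Prop-Complex} this gives the bijection on objects. Since a normalised $c$ is determined by $c_{0}$, a morphism of extensions commutes with the arrows $c_{0}$ exactly when it commutes with the arrows $\varphi$.
\end{proof}

In particular, $\CExt^{1}(Y,M)$ is the groupoid of $M$-torsors over $Y$. The next construction plays the part of the push-forward of a central extension in \cite[Section 3]{GVdL}. We write $|\mathcal{C}|$ for the classifying space of a category $\mathcal{C}$.

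\begin{proposition}\label{Prop-Reflection}
There are a functor $r$ from cocycles to principal cocycles and a natural morphism $\iota\colon(F,\varphi)\to r(F,\varphi)$. Consequently, the inclusion $|\CExt^{n}(Y,M)|\to|\Coc^{n}(Y,M)|$ is a homotopy equivalence.
\end{proposition}
\begin{proof}
Let $F''$ be the cube $F$ with $X$ replaced by $X''=X\times_{Y}M$, mapping to $L$ by $l\pi_{1}$. Let $\sigma\colon\Z[X'']\to M$ send $[x,a]$ to $a$, and put
\[
\varphi''=\varphi D(\pi_{1})+\sigma|_{D(F'')}\colon D(F'')\to M.
\]
Define an equivalence relation $S$ on $X''$ by
\[
(x,a)\mathrel{S}(x',a')\quad\Longleftrightarrow\quad l(x)=l(x')\ \text{ and }\ \psi(x,x')+a'-a=0 .
\]
As $\Ac$ is exact, $S$ is the kernel pair of a regular epimorphism $q\colon X''\to X'$. The arrow $l\pi_{1}$ induces a regular epimorphism $l'\colon X'\to L$. Replacing $X$ by $X'$ therefore gives an $n$-fold extension $F'$ of $Y$.

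By (C2), $\Z[q]$ is an epimorphism whose kernel is generated by the differences $[x',a']-[x,a]$ of $S$-related sections. Since $q$ leaves the other vertices unchanged, $D(F'')$ is the inverse image of $D(F')$ under $\Z[q]$. Hence $D(F'')\to D(F')$ is an epimorphism with the same kernel. The value of $\varphi''$ on such a difference is $\psi(x,x')+a'-a=0$, so $\varphi''$ induces $\varphi'\colon D(F')\to M$. The associated arrow $\psi'$ is given by
\[
\psi'\bigl(q(x,a),q(x',a')\bigr)=\psi(x,x')+a'-a .
\]
It vanishes only on the diagonal, so $(\pi_{1},\psi')$ is a monomorphism. Taking $x'=x$ shows that $(\pi_{1},\psi')$ is an epimorphism of sheaves. Thus $r(F,\varphi)=(F',\varphi')$ is principal.

The arrow $x\mapsto q(x,0)$ defines a morphism of cocycles $\iota$, because $\sigma[x,0]=0$. All these constructions are functorial in $(F,\varphi)$. Natural transformations induce homotopies, and the principal cocycles form a full subcategory, so $r$ is a homotopy inverse of the inclusion.
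\end{proof}

\section{Presheaves on a category with covers}\label{Sec-Presheaves}

The category $\Coc^{n}(Y,M)$ is the category of elements of a presheaf of abelian groups on $\Ext^{n}(Y)$. We compute its homotopy groups in a setting which will also serve in Section~\ref{Sec-Torsors}.

Let $\Wc$ be a small category with finite products and a class of morphisms called \emph{covers}. We assume that this class contains the identities and is closed under composition, and that pullbacks of covers exist and are covers. For $\Phi\colon\Wc^{\op}\to\Ab$, let $H_{i}(\Wc,\Phi)$ be the homology of the simplicial abelian group
\begin{equation}\label{Eq-Hocolim}
[i]\longmapsto\bigoplus_{F^{0}\to\cdots\to F^{i}}\Phi(F^{i}).
\end{equation}
These functors preserve direct sums and turn short exact sequences into long exact ones. We call $\Phi$ \emph{acyclic} if all of them, including $H_{0}$, vanish on $\Phi$. Since $\Wc$ has a terminal object, a constant presheaf has its value as $H_{0}$ and has no higher homology. For a presheaf of sets $S$ with category of elements $\el(S)$, the groups $H_{i}(\Wc,\Z S)$ are the integral homology groups of $|\el(S)|$.

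\begin{lemma}\label{Lem-Sifted}
For $\Phi\colon\Wc^{\op}\to\Ab$, the canonical map from the nerve of $\el(\Phi)$ to the simplicial abelian group (\ref{Eq-Hocolim}) is a weak equivalence. In particular $\pi_{i}|\el(\Phi)|\cong H_{i}(\Wc,\Phi)$.
\end{lemma}
\begin{proof}
These two objects are the homotopy colimits of $\Phi$ over $\Wc^{\op}$, formed in simplicial sets and in simplicial abelian groups respectively \cite[Chapter XII]{BK}. The category $\Wc^{\op}$ is non-empty, and its diagonal functor is a right adjoint, hence homotopy cofinal. So $\Wc^{\op}$ is sifted in the homotopical sense \cite[Definition 5.5.8.1]{Lurie}. The forgetful functor from simplicial models of an algebraic theory to simplicial sets preserves homotopy colimits over such categories \cite[Proposition 5.5.8.10 and Corollary 5.5.9.3]{Lurie}.
\end{proof}

Call $\Phi$ \emph{effaceable} if every $x\in\Phi(F)$ restricts to zero along some cover of $F$. Subobjects, quotients and direct sums of effaceable presheaves are effaceable.

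\begin{lemma}\label{Lem-Effaceable}
Every effaceable presheaf is acyclic.
\end{lemma}
\begin{proof}
For a cover $g\colon F'\to F$, let $S\subseteq\Hom(-,F)$ consist of the morphisms which factor through $g$, and put $Q_{g}=\Z\Hom(-,F)/\Z S$. Pulling back $g$ shows that $Q_{g}$ is effaceable. The category $\el(\Hom(-,F))=\Wc/F$ has a terminal object. Its full subcategory $\el(S)$ is contracted onto $F'$ by the natural morphisms $G\leftarrow G\times_{F}F'\to F'$. Both categories being contractible, $Q_{g}$ is acyclic.

An element of $\Phi(F)$ killed by $g$ lies in the image of a morphism $Q_{g}\to\Phi$. So an effaceable $\Phi$ is a quotient of a direct sum of presheaves $Q_{g}$, and the kernel $\Phi_{1}$ is again effaceable. Then $H_{0}(\Wc,\Phi)=0$ and $H_{i+1}(\Wc,\Phi)\cong H_{i}(\Wc,\Phi_{1})$. Induction on $i$ completes the proof.
\end{proof}

\begin{proposition}\label{Prop-Computation}
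Suppose that each object $F$ of $\Wc$ is assigned an exact sequence of abelian sheaves of the form (\ref{Eq-Resolution}), functorially and with constant last term. Suppose that each functor $C_{p}$, $0\leq p\leq n-1$, is a retract of a finite direct sum of functors $\Z[U(-)]$, where $U\colon\Wc\to\Ac/Y$ satisfies:
\begin{itemize}
\item[(a)] $\Hom_{Y}(U(-),M)$ is representable for every $Y$-module $M$;
\item[(b)] for each regular epimorphism $V\to U(F)$ there is a cover $F'\to F$ such that $U(F')\to U(F)$ factors through $V$.
\end{itemize}
Then, naturally in $M$,
\[
H_{i}\bigl(\Wc,\Hom(D(-),M)\bigr)\cong
\begin{cases}
H^{n+1-i}(Y,M)&\text{if $0\leq i\leq n$,}\\
0&\text{if $i>n$.}
\end{cases}
\]
For $i=0$ the isomorphism is induced by the iterated connecting homomorphism $\chi\colon\Hom(D(F),M)\to\ext^{n}(\Z[Y],M)$ of (\ref{Eq-Resolution}). If $\chi(\varphi)=0$, then the restriction of $\varphi$ along some cover $F'\to F$ extends to $C_{n-1}(F')$.
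\end{proposition}
\begin{proof}
Break (\ref{Eq-Resolution}) into short exact sequences $0\to D_{p+1}\to C_{p}\to D_{p}\to 0$, with $D_{0}=\Z[Y]$ and $D_{n}=D$. The presheaves $E^{q}_{p}=\ext^{q}(D_{p}(-),M)$ and $T^{q}_{p}=\ext^{q}(C_{p}(-),M)$ form exact sequences
\[
0\to E^{0}_{p}\to T^{0}_{p}\to E^{0}_{p+1}\to E^{1}_{p}\to T^{1}_{p}\to E^{1}_{p+1}\to E^{2}_{p}\to\cdots .
\]
The category of elements of a representable presheaf has a terminal object. So (a) and Lemma~\ref{Lem-Sifted} imply that $T^{0}_{p}$ is acyclic. By (b) and (C1), $T^{q}_{p}$ is effaceable for $q\geq 1$.

For $q\geq 1$ the connecting map $E^{q}_{p+1}\to E^{q+1}_{p}$ thus has effaceable kernel and cokernel. By Lemma~\ref{Lem-Effaceable} it induces isomorphisms in homology. Iterating, we find that $E^{1}_{p}$ has the homology of $E^{p+1}_{0}$, which is the constant presheaf with value $H^{p+2}(Y,M)$.

Let $B$ be the image of $T^{0}_{p}\to E^{0}_{p+1}$ and let $B'$ be its cokernel. Then $B'$ embeds in $E^{1}_{p}$ with effaceable quotient. Hence $H_{0}(\Wc,B')\cong H^{p+2}(Y,M)$, and $B'$ has no higher homology. From $0\to E^{0}_{p}\to T^{0}_{p}\to B\to 0$ we get $H_{0}(\Wc,B)=0$ and $H_{i}(\Wc,B)\cong H_{i-1}(\Wc,E^{0}_{p})$ for $i\geq 1$. The sequence $0\to B\to E^{0}_{p+1}\to B'\to 0$ now yields
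\[
H_{0}(\Wc,E^{0}_{p+1})\cong H^{p+2}(Y,M),\qquad H_{i}(\Wc,E^{0}_{p+1})\cong H_{i-1}(\Wc,E^{0}_{p})\quad(i\geq 1).
\]
Since $E^{0}_{0}$ is constant with value $H^{1}(Y,M)$, the formula follows by induction on $p$. By construction the isomorphism in degree zero is induced by $\chi$.

Finally, each of the maps $E^{1}_{n-1}\to E^{2}_{n-2}\to\cdots\to E^{n}_{0}$ has effaceable kernel. If $\chi(\varphi)=0$, then the image of $\varphi$ in $E^{1}_{n-1}(F)$ is killed by a composite $F'\to F$ of covers. The restriction of $\varphi$ to $F'$ then comes from $T^{0}_{n-1}(F')$.
\end{proof}

\section{The higher cohomology groups}\label{Sec-Main}

By Proposition~\ref{Prop-Principal}, an $n$-fold extension of $Y$ by $M$ is a cocycle $(F,\varphi)$. It therefore has a class $\chi(\varphi)$ in $H^{n+1}(Y,M)$. A morphism of modules $u\colon M\to M'$ induces the functor $u_{*}(F,\varphi)=r(F,u\varphi)$ from $\CExt^{n}(Y,M)$ to $\CExt^{n}(Y,M')$.

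\begin{theorem}\label{Thm-Main}
Let $\Ac$ be a semi-abelian category, $Y$ an object of $\Ac$, $M$ a $Y$-module and $n\geq 1$. Then $|\CExt^{n}(Y,M)|$ is weakly equivalent to
\[
\prod_{i=0}^{n}K\bigl(H^{n+1-i}(Y,M),\,i\bigr).
\]
On components, $\chi$ induces a bijection $\Centr^{n}(Y,M)\cong H^{n+1}(Y,M)$. It is natural in $M$, and it is an isomorphism of groups for the Baer sum.
\end{theorem}
\begin{proof}
Take $\Wc=\Ext^{n}(Y)$ with the covers of Section~\ref{Sec-Extensions}, and $\Phi=\Hom(D(-),M)$. By Lemma~\ref{Lem-Covers} and Proposition~\ref{Prop-Complex}, the hypotheses of Proposition~\ref{Prop-Computation} hold, with the functors $U(F)=F_{I}$ for $I\neq\emptyset$. By Proposition~\ref{Prop-Reflection}, the space $|\CExt^{n}(Y,M)|$ is homotopy equivalent to $|\Coc^{n}(Y,M)|=|\el(\Phi)|$. By Lemma~\ref{Lem-Sifted}, the latter is weakly equivalent to a simplicial abelian group, whose homotopy groups are given by Proposition~\ref{Prop-Computation}. A simplicial abelian group is weakly equivalent to the product of the Eilenberg--Mac\,Lane spaces of its homotopy groups. This proves the first claim and shows that $\chi$ is bijective on components.

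The morphism $\iota$ shows that $u_{*}(F,\varphi)$ has class $\chi(u\varphi)=u_{*}\chi(\varphi)$. Hence $\Centr^{n}(Y,-)$ is a functor, and it is isomorphic to $H^{n+1}(Y,-)$ as a functor to $\Set$. In particular it preserves finite products. As in \cite[Section 6]{GVdL}, the Baer sum is the operation induced on $\Centr^{n}(Y,M)$ by the addition of $M$, so every natural bijection preserves it.
\end{proof}

\begin{remark}
The action of $u$ on classes does not depend on our construction of $u_{*}$. Let $(F,\varphi)$ and $(G,\gamma)$ be extensions by $M$ and $M'$, and let $g\colon F\to G$ induce the restriction of $u$ on directions. Normalised arrows being determined on directions, we have $\gamma D(g)=u\varphi$, so that $\chi(\gamma)=u_{*}\chi(\varphi)$.
\end{remark}

Corollary~\ref{Cor-Central} and Proposition~\ref{Prop-Barr-Beck} now give

\begin{corollary}\label{Cor-Trivial}
In any semi-abelian category, for any abelian object $A$ and any $n\geq 1$, the group of equivalence classes of $n$-fold central extensions of $Y$ by $A$ is naturally isomorphic to $H^{n+1}(Y,A)$. If the category is monadic over $\Set$, this is the Barr--Beck group $H^{n}\Hom(\ab(\Gb Y),A)$.\qed
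\end{corollary}

This applies to every semi-abelian variety, including those of loops and of commutative loops, where (CC) fails \cite{RVdL3}.

Equivalence of extensions is defined by zigzags of arbitrary length. In fact two morphisms suffice.

\begin{corollary}
Two $n$-fold extensions $F$ and $G$ of $Y$ by $M$ have the same cohomology class if and only if there is a span $F\leftarrow E\to G$ in $\CExt^{n}(Y,M)$.
\end{corollary}
\begin{proof}
A span forces the classes to agree. Conversely, let the cocycles $\varphi$ and $\gamma$ of $F$ and $G$ have the same class. Apply the last assertion of Proposition~\ref{Prop-Computation} to the difference of their restrictions to $F\times G$. We obtain a cover $P\to F\times G$ and an arrow $h\colon\Z[P_{\n}]\to M$ such that $\varphi=\gamma+h$ on $D(P)$. In the notation of Proposition~\ref{Prop-Reflection}, the automorphism $\theta(x,a)=(x,a+h[x])$ of $P_{\n}\times_{Y}M$ satisfies $\gamma''D(\theta)=\varphi''$. It therefore induces an isomorphism $r(P,\varphi)\cong r(P,\gamma)$. This object $E$ maps to $r(F,\varphi)$ and to $r(G,\gamma)$. On a principal cocycle, $\iota$ is the identity on $L$ and an isomorphism on directions, so it is invertible by the Short Five Lemma. Hence $E$ maps to $F$ and to $G$.
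\end{proof}

The homotopy groups also detect the higher analogue of perfectness. For a monadic $\Ac$, write $H_{q+1}Y$ for the $q$-th homology object of $\ab(\Gb Y)$, as in \cite{GVdL}. In varieties satisfying the Smith is Huq condition, the last assertion below is due to Peschke and Van der Linden \cite{PVdL}, who use it to obtain universal higher central extensions.

\begin{corollary}
Let $\Ac$ be monadic over $\Set$. Then $H_{1}Y=\cdots=H_{n}Y=0$ if and only if, for every abelian object $A$, all components of $|\CExt^{n}(Y,A)|$ are contractible. In that case $\Centr^{n}(Y,A)\cong\Hom(H_{n+1}Y,A)$.
\end{corollary}
\begin{proof}
The chain complex of $\ab(\Gb Y)$ consists of projective objects of $\Ab(\Ac)$. If $H_{1}Y,\dots,H_{m}Y$ vanish, for some $m\geq 0$, then it is exact, hence split, in degrees below $m$. It follows that $H^{q}(Y,A)=0$ for $1\leq q\leq m$ and that $H^{m+1}(Y,A)\cong\Hom(H_{m+1}Y,A)$. Taking $A=H_{m+1}Y$ and arguing by induction on $m$, we see that $H_{1}Y,\dots,H_{n}Y$ vanish if and only if $H^{1}(Y,A),\dots,H^{n}(Y,A)$ vanish for all $A$. Now apply Theorem~\ref{Thm-Main}.
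\end{proof}

\section{Comparison with simplicial torsors}\label{Sec-Torsors}

In \cite{RVdL2} cohomology is defined by means of torsors. We finish by checking that this gives the same groups, so that the classification theorem of \cite{RVdL2} holds as stated there, with the hypothesis (CC) deleted. The identification of torsors with sheaf cohomology is a form of Verdier's hypercovering theorem \cite{SGA4}; compare \cite{Glenn, Jardine}. We include a proof for the present setting.

A simplicial object $T$ in $\Ac/Y$ is a \emph{resolution} if each $T_{p}$ maps to its matching object $L_{p}T$, the object of boundaries of $p$-simplices, by a regular epimorphism. Write $\Lambda^{i}T$ for the object of $(n,i)$-horns, and $\Kb(M,n)$ for the Eilenberg--Mac\,Lane object of $M$. An \emph{$n$-torsor} \cite{Duskin, Glenn} is an $(n-1)$-coskeletal resolution $T$ with a simplicial map $t\colon T\to\Kb(M,n)$ such that
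\begin{equation}\label{Eq-Horn}
T_{n}\to\Lambda^{i}T\times_{Y}M
\end{equation}
is an isomorphism for $0\leq i\leq n$. (The usual definition also imposes horn-filling conditions in the other degrees; these hold for every $(n-1)$-coskeletal resolution.) With the simplicial maps over $\Kb(M,n)$, the $n$-torsors form a category $\Tors^{n}(Y,M)$.

\begin{theorem}\label{Thm-Torsors}
In any semi-abelian category, $|\Tors^{n}(Y,M)|$ and $|\CExt^{n}(Y,M)|$ are weakly equivalent. Moreover, naturally in $M$,
\[
\pi_{0}\Tors^{n}(Y,M)\cong H^{n+1}(Y,M)\cong\Centr^{n}(Y,M).
\]
\end{theorem}
\begin{proof}
Let $\Wc$ be the category of $(n-1)$-coskeletal resolutions, identified with their $(n-1)$-truncations. Call $T\to T'$ a cover if $T_{p}\to T'_{p}\times_{L_{p}T'}L_{p}T$ is a regular epimorphism for $p\leq n-1$. The proofs of parts 1 and 3 of Lemma~\ref{Lem-Covers} apply unchanged, so $\Wc$ is as in Section~\ref{Sec-Presheaves}.

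On truncated simplicial objects of $\Ac/Y$, the functor $T\mapsto T_{p}$ has the right adjoint $U\mapsto U^{\Delta([p],-)}$. This right adjoint sends a regular epimorphism $V\to U$ to a cover. Indeed, the comparison map in degree $k$ is a product of copies of $V\to U$, indexed by the surjections $[p]\to[k]$, and of identities. As in Lemma~\ref{Lem-Covers}.4, it follows that $T\mapsto T_{p}$ satisfies conditions (a) and (b).

Let $C_{p}(T)$ be the quotient of $\Z[T_{p}]$ by the degenerate chains, which is a natural retract of $\Z[T_{p}]$. By (C2), $C(T)$ is a resolution of $\Z[Y]$. Let $D(T)$ be its sheaf of $(n-1)$-cycles, in the augmented sense. Proposition~\ref{Prop-Computation} applies to these data. Since $D(T)$ is also the cokernel of $C_{n+1}(T)\to C_{n}(T)$, the arrows $\varphi\colon D(T)\to M$ correspond to the simplicial maps $t\colon T\to\Kb(M,n)$, by
\[
t_{n}(z)=\varphi\Bigl(\sum_{j}(-1)^{j}[\partial_{j}z]\Bigr).
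\]

Put $X=T_{n-1}$ and $l\colon X\to L=L_{n-1}T$, and define $\psi$ and principal cocycles as in Section~\ref{Sec-Cocycles}. The arrow $T_{n}\to\Lambda^{i}T$ is the pullback of $l$ along the arrow $\Lambda^{i}T\to L$ which takes the boundary of the missing face. The latter is a regular epimorphism, because every $(n-1)$-simplex is the $i$-th face of a degenerate $n$-simplex. Two fillers $z$, $z'$ of one horn satisfy $t_{n}(z')-t_{n}(z)=(-1)^{i}\psi(\partial_{i}z,\partial_{i}z')$. So (\ref{Eq-Horn}) is invertible if and only if $(\pi_{1},\psi)$ is. The torsors are thus the principal cocycles.

The construction of Proposition~\ref{Prop-Reflection} carries over. Define $T''$ and $T'$ by replacing $X$ with $X''$ and $X'$, the degeneracies into $X$ being composed with $x\mapsto(x,0)$ and $x\mapsto q(x,0)$ respectively. The arrow $\sigma$ vanishes on degenerate chains, so it is defined on $C_{n-1}(T'')$. The kernel of the epimorphism $C_{n-1}(T'')\to C_{n-1}(T')$ is again generated by the differences of $S$-related sections. The rest of that proof applies word for word.

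Hence $|\Tors^{n}(Y,M)|\simeq|\el(\Hom(D(-),M))|$. Lemma~\ref{Lem-Sifted} and Proposition~\ref{Prop-Computation} identify this space with the product in Theorem~\ref{Thm-Main}, and $\chi$ gives the natural bijection on components.
\end{proof}

\end{document}
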